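\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[A short proof of the stability of transonic shocks]
{A short proof of the structural stability of axisymmetric transonic shocks
in a perturbed divergent nozzle}
\author{Claude}
\date{Autonomous unpublished manuscript}

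\begin{abstract}
We give a short proof of the theorem of Weng, Xie and Xin that a radial
transonic shock in a conical nozzle persists under axisymmetric perturbations,
with swirl, of the supersonic flow, the wall and the exit pressure. The main
unknown is the angular displacement of each subsonic streamline from the
supersonic streamline that it continues. It solves one scalar elliptic equation
and vanishes on the shock and on the wall. The linear theory then reduces to a
Dirichlet problem and a sign argument for an ordinary differential equation,
and no nonlinear error term has to be computed.
\end{abstract}

\maketitle

\section{Introduction and main result}

The density $\rho$, velocity $\bu$ and pressure $P$ of a steady inviscid gas in
three dimensions obey the Euler system
\[
\operatorname{div}(\rho\bu)=0,\qquad
\operatorname{div}(\rho\bu\otimes\bu)+\nabla P=0,\qquad
\operatorname{div}(\rho B\bu)=0 .
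\]
For a polytropic gas, the entropy $S$, the enthalpy $h$ and the Bernoulli
function $B$ are given by
\[
P=A\rho^\gamma\exp(S/c_v),\qquad h=\frac{\gamma P}{(\gamma-1)\rho},\qquad
B=\frac12|\bu|^2+h,
\]
with constants $\gamma>1$ and $A,c_v>0$. The temperature $T=h/(\gamma c_v)$
satisfies $dh=T\,dS+dP/\rho$. The flow is supersonic or subsonic according as
$|\bu|$ is larger or smaller than $c=\sqrt{\gamma P/\rho}$.

Courant and Friedrichs \cite{CF} described how a high receiver pressure forces
a shock into the widening part of a de Laval nozzle and selects its position.
Multidimensional transonic shocks in nozzles were first constructed for
potential flow \cite{ChF,XY}, and a non-isentropic potential model in divergent
nozzles was treated in \cite{BF}. For the Euler system, Li, Xin and Yin solved
the problem in perturbed planar nozzles \cite{LXY13} and, for axisymmetric flow
without swirl, in a cone \cite{LXY10}. Weng, Xie and Xin \cite{WXX} allowed both
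swirl and a perturbed wall, and their Lagrangian coordinates were later used in
\cite{FG,Z}. In a straight cone, flows with swirl were also obtained by Y.~Park
\cite{YP} with a stream function and by H.~Park \cite{HP} with a Helmholtz
decomposition. For perturbations without symmetry, in special geometries, see
\cite{WX,W}. Our purpose is to give a simpler proof of the main theorem of
\cite{WXX}.

Let $(r,\theta,\varphi)$ be spherical coordinates, with $\theta$ measured from
the axis, and let $U_1,U_2,U_3$ be the corresponding components of $\bu$. A flow
$\Psi=(U_1,U_2,U_3,P,S)$ independent of $\varphi$ satisfies
\begin{equation}\label{euler}
\left\{
\begin{aligned}
&\p_r(r^2\rho U_1\sin\theta)+\p_\theta(r\rho U_2\sin\theta)=0,\\
&\rho\,\bu\cdot\nabla U_1+\p_rP=\rho(U_2^2+U_3^2)/r,\\
&\rho\,\bu\cdot\nabla(rU_2)+\p_\theta P=\rho U_3^2\cot\theta,\\
&\bu\cdot\nabla(rU_3\sin\theta)=0,\qquad \bu\cdot\nabla S=0,
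\end{aligned}
\right.
\end{equation}
where $\bu\cdot\nabla=U_1\p_r+r^{-1}U_2\p_\theta$.

Fix $0<r_1<r_2$, $\theta_0\in(0,\pi/2)$ and $\al\in(0,1)$. The \emph{background
solution} is any radial transonic shock in the cone
$\{r_1<r<r_2,\ \theta<\theta_0\}$; see \cite[\S147]{CF}. It consists of a
supersonic flow and a subsonic flow
$\Psi_b^\mp=(U_b^\mp(r),0,0,P_b^\mp(r),S_b^\mp)$, joined at $r=r_b\in(r_1,r_2)$.
They share the constants $m_b=r^2\rho_b^\pm U_b^\pm>0$ and $B_b$, and
\[
[\rho_bU_b^2+P_b]=0,\qquad [P_b]>0\qquad\text{at }r=r_b .
\]
Brackets denote the downstream value minus the upstream value. We continue
$\Psi_b^-$ to $[r_1,r_2]$ and $\Psi_b^+$ to a neighbourhood of $[r_b,r_2]$, and
put $P_e=P_b^+(r_2)$.

The perturbed nozzle is
$\Omega=\{r_1<r<r_2,\ 0\le\theta<\theta_0+\e f(r)\}$. On its wall and exit we
require
\begin{equation}\label{bc}
U_2=\e rf'(r)U_1\ \text{ on }\theta=\theta_0+\e f(r),\qquad
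P=P_e+\e P_0(\theta)\ \text{ on }r=r_2,
\end{equation}
where, for some constant $K$,
\begin{equation}\label{data}
\|f\|_{C^{2,\al}([r_1,r_2])}+\|P_0\|_{C^{1,\al}([0,2\theta_0])}\le K .
\end{equation}
The incoming flow $\Psi^-$ is a solution of \eqref{euler} in $\Omega$ that
satisfies the slip condition in \eqref{bc} and
\begin{equation}\label{up}
\begin{gathered}
\|\Psi^--\Psi_b^-\|_{C^{2,\al}(\overline\Omega)}\le K\e,\\
U_2^-=\p_\theta^2U_2^-=U_3^-=0,\quad \p_\theta(U_1^-,P^-,S^-)=0
\quad\text{on }\theta=0 .
\end{gathered}
\end{equation}
We take this flow as given, as do \cite{YP,HP}. It is also the starting point of
\cite{WXX}, where it is quoted from hyperbolic theory before the theorem is
stated. The compatibility conditions imposed there at the inlet serve only to
provide it.

The \emph{transonic shock problem} is to find a front $r=\xi(\theta)$,
$0\le\theta\le\theta_*$, ending on the wall, and a solution $\Psi^+$ of
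\eqref{euler}--\eqref{bc} in the part $\Omega_+$ of $\Omega$ behind it, such that
the Rankine--Hugoniot conditions hold on the front. With
$J=\rho(U_1-U_2\xi'/\xi)$ these read
\begin{equation}\label{rh}
[J]=0,\quad [JU_1+P]=0,\quad [JU_2]=\frac{\xi'}{\xi}[P],\quad
[JU_3]=0,\quad [B]=0 .
\end{equation}
We write $\Gamma_w$ and $\Gamma_o$ for the wall and the exit of $\Omega_+$, and
$\theta_e=\theta_0+\e f(r_2)$.

For a domain $\mathcal O$ and $\cK\subset\p\mathcal O$, let
$d(x)=\operatorname{dist}(x,\cK)$ and $d(x,x')=\min\{d(x),d(x')\}$. The weighted
H\"older space $C^{(a;\cK)}_{n,\al}(\mathcal O)$ (cf.\ \cite{GH}) has the norm
\[
\|u\|^{(a;\cK)}_{n,\al;\mathcal O}
=\sum_{i=0}^n\sup_{\mathcal O} d^{\max\{i+a,0\}}|D^iu|
+\sup_{x\ne x'}d(x,x')^{\max\{n+\al+a,0\}}
\frac{|D^nu(x)-D^nu(x')|}{|x-x'|^\al}.
\]

\begin{theorem}\label{main}
There are positive constants $\e_0,\delta_0,C_0$, depending only on the
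background solution, $\al$ and $K$, with the following property. If
$0\le\e<\e_0$ and \eqref{data}, \eqref{up} hold, then the transonic shock problem
has a solution $(\xi,\Psi^+)$ such that:
\begin{enumerate}
\item[(i)] $\|\xi-r_b\|^{(-1-\al;\{\theta_*\})}_{3,\al;(0,\theta_*)}\le C_0\e$.
\item[(ii)] The entropy condition $[P]>0$ holds on the front, and
\begin{equation}\label{est1}
\|\Psi^+-\Psi_b^+\|^{(-\al;\Gamma_w\cup\Gamma_o)}_{2,\al;\Omega_+}\le C_0\e .
\end{equation}
If moreover
\begin{equation}\label{exit}
P_0'(0)=0,\qquad \|P_0\|^{(-\al;\{\theta_e\})}_{2,\al;(0,\theta_e)}\le K,
\end{equation}
then no weight is needed at the exit:
\begin{equation}\label{est2}
\|\Psi^+-\Psi_b^+\|^{(-\al;\Gamma_w)}_{2,\al;\Omega_+}\le C_0\e .
\end{equation}
\item[(iii)] It is the only solution with
\begin{equation}\label{class}
\|\xi-r_b\|^{(-1-\al;\{\theta_*\})}_{2,\al;(0,\theta_*)}
+\|\Psi^+-\Psi_b^+\|^{(-\al;\Gamma_w\cup\Gamma_o)}_{1,\al;\Omega_+}\le\delta_0 .
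\end{equation}
In particular, it is the only one satisfying {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{WXX}, with a larger uniqueness class and one necessary
correction. The arXiv version of that theorem asserts \eqref{est2} for every
$P_0\in C^{1,\al}$. But for $\e>0$, \eqref{est2} implies \eqref{exit}, with a
multiple of $C_0$ in place of $K$. The bound follows by restricting $P$ to the
exit, and \eqref{euler} forces $\p_\theta P=0$ on the axis (Step 3 in
Section~\ref{sec:proof}). So we obtain \eqref{est2} whenever it can hold, and all
the other assertions for every $P_0\in C^{1,\al}$. The second theorem of
\cite{WXX}, on extra regularity in a straight cone, is not considered here.
\end{remark}

Let us explain where the proof becomes shorter. In \cite{WXX} the angle $\theta$
is a nonlocal function of the Lagrangian unknowns. The flow angle and the
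pressure solve a first order system with a nonlocal term and a free parameter.
This is converted into an oblique derivative problem on a domain with edges, and
a second elliptic problem recovers one more derivative. We instead take $\theta$
itself as the unknown and subtract the supersonic streamline angle $\theta^-$.
The whole flow is then a pointwise function of $\theta$, its gradient and the
entropy. Conservation of mass, the slip condition, the transport equations and
three of the five jump conditions hold identically, and $f$ disappears from the
equations. What remains is a continuously differentiable equation in Banach
spaces, so only its derivative at the background has to be computed. Up to a
compact operator, that derivative is inverted by one scalar Dirichlet problem and
two quadratures. A reflection removes the edges, so textbook Schauder theory
suffices, for every $\al\in(0,1)$.

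Several ingredients are borrowed. Our streamline label is a reparametrization of
the invertible Lagrangian coordinate of \cite{WXX}. Taking the position of a
streamline as the unknown goes back to von Mises \cite{vM}, and was used for
planar transonic shocks in \cite{CCF1,CCF2,LXY13}. The closest precedent for our
linear analysis is \cite{YP}. There the singularity on the axis is removed by
passing to a vector field in three dimensions, associated Legendre eigenfunctions
are used, and the shock is located through the growth of the entropy with the
shock radius. Combining a bound in a high norm with contraction in a low norm is
classical; see \cite[Chapter 2]{M}.

Section~\ref{sec:reform} reduces the problem to an equation on a fixed rectangle.
Section~\ref{sec:iter} inverts its linearization and proves Theorem~\ref{main}.

\section{Reformulation of the transonic shock problem}\label{sec:reform}

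\subsection{Lagrangian coordinates}\label{sec:label}
Associate with a flow the one-form
\[
\omega=\sin\theta\,(r^2\rho U_1\,d\theta-r\rho U_2\,dr).
\]
The first equation of \eqref{euler} says that $\omega$ is closed. The slip
condition says that $\omega$ vanishes along the wall. Along the front
$\omega=Jr^2\sin\theta\,d\theta$, so $[J]=0$ says that $\omega^+$ and $\omega^-$
agree along it. Define $m=m_b+O(\e)$ by
\[
m(1-\cos\theta_0)=\int_0^{\theta_0}r_1^2(\rho^-U_1^-)(r_1,\theta)\sin\theta\,d\theta .
\]
For a flow near the background, define the \emph{label} $y\ge0$ by
\begin{equation}\label{label}
d\big(m(1-\cos y)\big)=\omega,\qquad y=0\ \text{ on the axis}.
\end{equation}
It is constant on streamlines, and $y=\theta$ for the background. With
$q=(1-\cos y)/(1-\cos\theta)$ we have
\begin{equation}\label{dy}
dy=\Big(\frac{1+\cos\theta}{q\,(2-q+q\cos\theta)}\Big)^{1/2}\,
\frac{r^2\rho U_1\,d\theta-r\rho U_2\,dr}{m}.
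\end{equation}

We reflect flows across the axis, taking $U_1,P,S,U_3^2$ even and $U_2,y$ odd. By
\eqref{up} the reflected incoming flow is $C^{2,\al}$. For this flow
\begin{equation}\label{q}
q=\frac1m\int_0^1(r^2\rho U_1)(r,s\theta)\,
\frac{\theta\sin s\theta}{1-\cos\theta}\,ds .
\end{equation}
The kernel is smooth and has integral one, so $q=1+O(\e)$ in $C^{2,\al}$. By
\eqref{dy}, $y=\theta+O(\e)$ in $C^{3,\al}$. The choice of $m$ gives
$y=\theta_0$ on the wall. We can therefore solve for $\theta=\theta^-(r,y)$ on
$[r_1,r_2]\times\bar I$, where $I=(-\theta_0,\theta_0)$, and
\begin{equation}\label{thetaminus}
\|\theta^--y\|_{C^{3,\al}}\le C\e,\qquad
\theta^-(r,\theta_0)=\theta_0+\e f(r).
\end{equation}
From now on $\Psi^-$ is regarded as a function of $(r,y)$. The quantities $B^-$
and $\Lambda=rU_3^-\sin\theta^-/\sin y$ are constant on streamlines, hence are
known functions of $y$. Both $B^--B_b$ and $\Lambda$ are $O(\e)$ in
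$C^{2,\al}([0,\theta_0])$. Moreover $\Lambda(0)=0$, and $B^-$, $\Lambda^2$ are
even functions in $C^{2,\al}(\bar I)$.

\subsection{The equation for the streamline angle}
Describe the front by $r=r_b+\eta(y)$ and the subsonic streamlines by
$\theta=\theta(r,y)$, where $\theta(r,0)=0$ and $\eta$, $\theta-y$ are small in
$C^1$. We drop the superscript $+$ and put
\[
\mu=\frac{r^2\sin\theta}{m\sin y},\qquad \tau=\mu\theta_y,\qquad
\theta'=\frac{d}{dy}\theta(r_b+\eta(y),y).
\]

\begin{lemma}\label{equiv}
A flow near $\Psi_b^+$ solves the transonic shock problem and has label $y$ if and
only if, for some function $\sigma(y)$,
\begin{gather}
U_2=r\theta_rU_1,\qquad \rho U_1=1/\tau,\label{A}\\
S=S_b^++\sigma(y),\qquad U_3=\frac{r\Lambda(y)}{m\mu},\qquad B=B^-(y),\label{B}\\
\theta=\theta^-\quad\text{on the front and on }y=\theta_0,\label{C}
\end{gather}
and
\begin{equation}\label{D}
\left\{
\begin{aligned}
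\p_r(rU_2)+\mu\,\p_yP-U_3^2\cot\theta/U_1&=0&&\text{behind the front},\\
P-P_e-\e P_0(\theta)&=0&&\text{on }r=r_2,\\
[U_1]+\mu\theta'[P]&=0&&\text{on the front},\\
r[U_2]-\mu\eta'[P]&=0&&\text{on the front}.
\end{aligned}
\right.
\end{equation}
\end{lemma}

\begin{proof}
Relations \eqref{A} are \eqref{label} solved for $d\theta$. They imply that
$\omega$ is closed. By \eqref{thetaminus}, condition \eqref{C} says that the two
labels agree on the front and that $y=\theta_0$ is the wall. This is equivalent to
$[J]=0$ together with the slip condition.

In the coordinates $(r,y)$, the operators $\bu\cdot\nabla$ and $\p_\theta$ become
$U_1\p_r$ and $\rho U_1\mu\,\p_y$. So the third equation of \eqref{euler} is the
first of \eqref{D}. Since $U_1>0$, the identity
$\bu\cdot(\rho\,\bu\cdot\nabla\bu+\nabla P)=\rho\,\bu\cdot(\nabla B-T\nabla S)$
allows us to replace the second equation of \eqref{euler} by $\p_rB=0$. The
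equations for $S$, $rU_3\sin\theta$ and $B$, with the last two conditions in
\eqref{rh}, then amount to \eqref{B}. Finally, along the front \eqref{label} gives
$J\mu\theta'=1$, and $\xi'=\eta'/\theta'$. This turns the second and third
conditions of \eqref{rh} into the last two of \eqref{D}.
\end{proof}

Relations \eqref{A} and \eqref{B} determine the flow pointwise. Indeed, they give
\begin{equation}\label{state}
\rho(P,S)U_1=1/\tau,\qquad
\tfrac12(1+r^2\theta_r^2)U_1^2+h(P,S)=B^--\tfrac12U_3^2 .
\end{equation}
At $\Psi_b^+(r)$ the Jacobian of the left sides with respect to $(U_1,P)$ is
$1-U_1^2/c^2>0$. Near the background, \eqref{state} therefore has a unique
solution $(U_1,P)$, which is a smooth function of $\tau$, $r^2\theta_r^2$, $S$ and
$B^--U_3^2/2$.

\subsection{Fixing the domain}
Let $Q=(r_b,r_2)\times I$, with coordinates $(t,y)$, and substitute
\begin{equation}\label{R}
r=R(t,y)=t+\frac{r_2-t}{r_2-r_b}\,\eta(y),\qquad
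\theta=\theta^-(R,y)+v(t,y).
\end{equation}
The derivatives $\p_r$ and $\p_y$ of the previous subsection become
$R_t^{-1}\p_t$ and $\p_y-R_yR_t^{-1}\p_t$. Condition \eqref{C} says that $v=0$ for
$t=r_b$ and for $|y|=\theta_0$.

Let $\cK_w=\{|y|=\theta_0\}$ and $\cK_o=\{t=r_2\}$ be the walls and the exit of
$Q$. We work in three settings at once:
\[
(k,\cK)=(1,\cK_w\cup\cK_o)\ \ \text{(I)},\qquad
(2,\cK_w\cup\cK_o)\ \ \text{(II)},\qquad (2,\cK_w)\ \ \text{(III)}.
\]
They correspond to \eqref{class}, \eqref{est1} and \eqref{est2}. For $j=-1,0,1$
put
\[
X_j=C^{(-j-\al;\cK)}_{k+j,\al}(Q),\qquad Y_j=C^{(-j-\al;\p I)}_{k+j,\al}(I).
\]
Let $Z=C^\al(\bar I)$ in settings I and II, and $Z=Y_0$ in setting III. The spaces
of setting I contain those of the other two. Superscripts will indicate parity in
$y$. We need the following elementary facts.

\begin{lemma}\label{calc}
\begin{enumerate}
\item[(a)] For $j=0,1$, the norm of $X_j$ is equivalent to
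$\sup|u|+\|Du\|_{X_{j-1}}$, and $X_j\subset C^{j,\al}(\bar Q)$. The inclusions
$Y_j\subset X_j$, the traces $X_j\to Y_j$ on $t=r_b$ (in setting {\rm III} also on
$t=r_2$), and the trace $X_0\to Z$ on $t=r_2$ are bounded. The inclusion
$Y_1\subset Y_0$ is compact.
\item[(b)] $X_0$ and $X_1$ are algebras, and multiplication
$X_0\times X_{-1}\to X_{-1}$ is bounded. If $G$ is smooth near the closure of the
range of $u_0\in X_0^n$, then $u\mapsto G(u)$ is a $C^1$ map into $X_0$ near $u_0$.
\item[(c)] For smooth $\chi$, the operator
$u\mapsto\int_0^1\chi(s,y)u(t,sy)\,ds$ is bounded on $X_j$, and likewise on $Y_j$
and $Z$. If $j=0,1$ and $u(t,0)=0$, then $\|u/y\|_{X_{j-1}}\le C\|u\|_{X_j}$.
\item[(d)] If $\Xi-\mathrm{id}$ is small in $X_1$, then $\Xi$ is bi-Lipschitz.
Composition with $\Xi$ and with $\Xi^{-1}$ is uniformly bounded between $X_j$ and
the same space formed with $\Xi(Q)$ and $\Xi(\cK)$. This also holds with an
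interval or a Lipschitz domain in place of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm equivalence and the bounded inclusions and traces follow from the
definitions, since $|Du|\le Cd^{\al-1}$ integrates to a $C^\al$ bound. Next, the
norm of $X_{-1}$ is equivalent to the supremum over $x$ of $d(x)^{1-\al}$ times
the $C^{k-1,\al}$ norm on $Q\cap B_{d(x)/2}(x)$, rescaled to unit size. On these
rescaled balls, elements of $X_0$ are bounded in $C^{k,\al}$. For $u$ in the unit
ball of $Y_1$, the points with $d<s$ thus contribute $O(s^{1-\al})$ to
$\|u'\|_{Y_{-1}}$, and compactness follows from the Arzel\`a--Ascoli theorem.

The same description gives the product estimates and, through
$D(G(u))=G'(u)Du$, local bounds for $G(u)$ in $X_0$. Apply these bounds to $G''$.
Taylor's formula in the algebra $X_0$ then shows that $u\mapsto G(u)$ is $C^1$.
Part (c) holds because $d(t,sy)\ge d(t,y)$ and $u/y=\int_0^1u_y(t,sy)\,ds$. In
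(d), $\Xi$ is $C^1$-close to the identity, so it is bi-Lipschitz and changes $d$
by a bounded factor. On rescaled balls $D\Xi$, and hence $D(\Xi^{-1})$, is bounded
in $C^{k,\al}$. This proves (d) for $j=-1$, and the chain rule gives $j=0,1$.
\end{proof}

Our unknown is $\bw=(v,\eta,\sigma)$, in the space
\[
\mathbb X=\{v\in X_1^{\od}: v=0\text{ on }\{t=r_b\}\cup\cK_w\}
\times Y_1^{\ev}\times Y_0^{\ev}.
\]
The perturbation enters \eqref{A}--\eqref{D} only through
$\bg=(g_0,\dots,g_4,B^--B_b,\Lambda^2,m-m_b)$, where
\begin{equation}\label{g}
\begin{gathered}
g_0=\theta^-(R,y)-y,\qquad g_4=\e P_0\big(|\theta^-(r_2,y)+v(r_2,y)|\big),\\
(g_1,g_2,g_3)=(U_1^--U_b^-,\ U_2^-,\ P^--P_b^-)(r_b+\eta(y),y).
\end{gathered}
\end{equation}
We denote this particular value by $\bg(\bw)$. For the moment we let $\bg$ vary
independently of $\bw$ in
\[
\mathbb G=X_1^{\od}\times Y_0^{\ev}\times Y_0^{\od}\times Y_0^{\ev}\times Z^{\ev}
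\times Y_0^{\ev}\times\{u\in Y_0^{\ev}:u(0)=0\}\times\mathbb R .
\]
Given small $(\bw,\bg)$, put $\theta=y+g_0+v$ and define $U_1,U_2,U_3^2,P$ by
\eqref{A}, \eqref{B} and \eqref{state}. Let
$\cF(\bw,\bg)=(\cF_1,\dots,\cF_4)$ be the four left sides of \eqref{D}, with $g_4$
in place of $\e P_0$ and with $U_b^-(R)+g_1$, $g_2$, $P_b^-(R)+g_3$ as the
upstream values. By Lemma~\ref{equiv}, the transonic shock problem becomes
\begin{equation}\label{eq}
\cF(\bw,\bg(\bw))=0 .
\end{equation}

\begin{lemma}\label{smooth}
In each setting, $\cF$ is a $C^1$ map from a neighbourhood of the origin of
$\mathbb X\times\mathbb G$ to
$\mathbb Y=X_{-1}^{\od}\times Z^{\ev}\times Y_0^{\ev}\times Y_0^{\od}$, and
$\cF(0,0)=0$. With $\cD v=v_y+v\cot y$, the derivative $\cL=\p_\bw\cF(0,0)$ is
\begin{equation}\label{L}
\cL\bw=
\begin{pmatrix}
\p_t(a_1v_t)+a_2\,\p_y(\cD v-b\sigma)\\
c_1(\cD v-b\sigma)|_{t=r_2}\\
c_2\eta-c_3\sigma\\
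a_1v_t|_{t=r_b}-c_4\eta'
\end{pmatrix},
\end{equation}
where $a_1,a_2,b$ are smooth positive functions of $t\in[r_b,r_2]$ and the $c_i$
are positive constants.
\end{lemma}

\begin{proof}
By Lemma~\ref{calc}(a),(c), the functions $R$, $DR$, $\theta$, $D\theta$ and
$\theta/y$ lie in $X_0$, and they depend affinely and continuously on $(\bw,\bg)$.
The quantities $\mu$, $y\cot\theta$, $U_1$, $U_2$ and $P$ are smooth functions of
these and of $y,\sigma,B^-,\Lambda^2,m$. So they are $C^1$ maps into $X_0$. The
swirl term is the product of $\Lambda^2/y\in X_{-1}$ and
$R^2y\cot\theta/(m^2\mu^2U_1)\in X_0$. Hence $\cF$ is $C^1$ by
Lemma~\ref{calc}(a),(b). The parities are read off from \eqref{D}, and
$\cF(0,0)=0$ because the background is a solution.

To compute $\cL$, note that $\theta_r$ enters \eqref{state} quadratically. So it
suffices to vary a radial state, with speed $U$ and $B=B_b$. Such a variation
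satisfies
\[
U\,dU+T\,dS+\frac{dP}{\rho}=0,\qquad
\frac{d\tau}{\tau}=-\frac{d\rho}{\rho}-\frac{dU}{U},\qquad
\frac{d\rho}{\rho}=\frac{dP}{\rho c^2}-\frac{dS}{\gamma c_v}.
\]
Consequently
\begin{equation}\label{thermo}
dP=\kappa\Big(\frac{d\tau}{\tau}-b\,dS\Big),\qquad
d(U+\tau P)=P\,d\tau-\frac TU\,dS,
\end{equation}
where $\kappa=\rho U^2c^2/(c^2-U^2)$ and $b=1/(\gamma c_v)+T/U^2$. We evaluate
these at $\Psi_b^+(t)$, where both are positive.

First vary $(v,\sigma)$, with $\eta=0$. The variations of $\log\tau$, $P$ and
$rU_2$ are $\cD v$, $\kappa(\cD v-b\sigma)$ and $t^2U_b^+v_t$. On $t=r_b$ we have
$v=0$, so $\mu\theta'=\tau$ does not vary there, and $\cF_3$ varies by
$-(T/U)\sigma$. This gives the terms of \eqref{L} in $v$ and $\sigma$, with
\[
a_1=t^2U_b^+,\qquad a_2=t^2\kappa/m_b,\qquad c_1=\kappa(r_2),\qquad
c_3=(T/U)(r_b).
\]
Next take $\bw=(0,\eta,0)$ and $\bg=0$. The flow is then exactly $\Psi_b^+(R)$, so
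$\cF_1=\cF_2=0$. Also $\cF_3=[U_b+\tau P_b]$ and $\cF_4=-\tau\eta'[P_b]$,
evaluated at $r=r_b+\eta$ with $\tau=r^2/m_b$. The second identity in
\eqref{thermo}, used on both sides of the front, gives $c_2=2r_b[P_b]/m_b$.
Finally $c_4=r_b^2[P_b]/m_b$.
\end{proof}

\section{Iteration scheme and proof of Theorem \ref{main}}\label{sec:iter}

We shall solve \eqref{eq} by iterating the map
\begin{equation}\label{T}
\cT\bw=\bw-\cL^{-1}\cF(\bw,\bg(\bw)).
\end{equation}
This requires the invertibility of $\cL$ and estimates for $\bg(\bw)$.

\subsection{The linearized problem}
Put $Lv=\p_t(a_1v_t)+a_2\p_y\cD v$. Let $\Sigma\subset S^2$ be the cap of radius
$\theta_0$, with polar coordinates $(y,\varphi)$. The singularity of $L$ on the
axis is removed by the identity
\begin{equation}\label{lift}
\Delta_\Sigma(v\cos\varphi)=(\p_y\cD v)\cos\varphi .
\end{equation}
Besides the interior and flat boundary Schauder theory of \cite[Chapter 6]{GT}, we
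use the following fact \cite[Theorems 8.3, 8.16, 8.33, 8.34]{GT}. Let $\mathcal O$
be a smooth bounded domain, and let $a^{ij},\mathbf f\in
C^\al(\overline{\mathcal O})$, with $(a^{ij})$ uniformly elliptic. Then
$\p_i(a^{ij}\p_jV)=\operatorname{div}\mathbf f$ has a unique solution
$V\in H_0^1(\mathcal O)$, and
\begin{equation}\label{GTest}
\|V\|_{C^{1,\al}(\overline{\mathcal O})}\le
C\|\mathbf f\|_{C^\al(\overline{\mathcal O})}.
\end{equation}

\begin{lemma}\label{dirichlet}
In each setting, for every $F\in X_{-1}^{\od}$ there is a unique
$v\in X_1^{\od}$ with $Lv=F$ in $Q$ and $v=0$ on $\p Q$.
\end{lemma}

\begin{proof}
For uniqueness, multiply $Lv=0$ by $v\sin y$ and integrate over $y>0$. As $D^2v$
is integrable, this gives $\iint(a_1v_t^2+a_2(\cD v)^2)\sin y=0$, so $v=0$.

For existence, let $\|F\|_{X_{-1}}\le1$. On the cylinder $(r_b,r_2)\times\Sigma$
we solve
\begin{equation}\label{3d}
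\p_t(a_1V_t)+a_2\Delta_\Sigma V=G:=F\cos\varphi
\end{equation}
with zero boundary values. Use $(y\cos\varphi,y\sin\varphi)$ as coordinates on
$\Sigma$. A $C^\al$ function of $(t,y)$ that vanishes at $y=0$ stays $C^\al$ after
multiplication by a smooth periodic function of $\varphi$. This applies to $F$
and, when $k=2$, to $F_t$ and $F_y-F/y$. The gradient of $G$ in these coordinates
on $\Sigma$ is
\[
(F/y)\,(1,0)+(F_y-F/y)\cos\varphi\,(\cos\varphi,\sin\varphi).
\]
Hence $G$ belongs to the space $X_{-1}$ of the cylinder.

Reflect $a_1,a_2$ evenly and $G$ oddly across both ends. Then \eqref{3d} is
periodic in $t$. It is thus posed on a solid torus, which we identify with a
smooth domain $\mathcal O\subset\mathbb R^3$. After multiplication by the volume
density it reads $\p_i(a^{ij}\p_jV)=\tilde G$, with Lipschitz coefficients. Extend
$\tilde G$ by zero. Since $|G|\le Cd^{\al-1}$, we have
$\int_{B_s}|\tilde G|\le Cs^{2+\al}$ for every ball of radius $s$. Summing over
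dyadic shells gives, for every $x$ and $s$,
\[
\int\min\{|x-z|^{-2},\,s|x-z|^{-3}\}\,|\tilde G(z)|\,dz\le Cs^\al .
\]
Applied at two points a distance $s$ apart, this shows that the Newtonian
potential $N$ of $\tilde G$ has $\nabla N\in C^\al$. Now \eqref{GTest}, with
$\mathbf f=\nabla N$, gives a solution $V\in C^{1,\al}(\overline{\mathcal O})$
that vanishes on the wall. By uniqueness $V$ is odd about both ends, so it
vanishes there. Also $V=v(t,y)\cos\varphi$, because projection onto this Fourier
mode commutes with the equation.

It remains to estimate the higher derivatives. Fix $x$ in the cylinder, let $s$ be
a small fixed multiple of $d(x)$, and let $\ell$ be the first order Taylor
polynomial of $V$ at $x$. Consider $s^{-1-\al}(V-\ell)(x+s\,\cdot)$ on the part of
the unit ball that corresponds to the cylinder. It is bounded in $C^1$. It solves
an elliptic equation with uniformly smooth coefficients and a right side bounded
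in $C^{k-1,\al}$. The ball can meet the boundary only in a flat end, where the
function is affine. The Schauder estimates bound it in $C^{k+1,\al}$ on the ball
of half the radius. Thus $D^2V\in X_{-1}$. Restricting $V$ to
$\varphi\in\{0,\pi\}$ gives $v\in X_1^{\od}$, and $Lv=F$ by \eqref{lift}.
\end{proof}

\begin{proposition}\label{iso}
In each setting, $\cL:\mathbb X\to\mathbb Y$ is an isomorphism.
\end{proposition}

\begin{proof}
Use the third row of \eqref{L} to eliminate $\sigma$, and put
$\beta(t)=b(t)c_2/c_3>0$. It remains to invert
\[
\cL_1(v,\eta)=\big(Lv-a_2\p_y(\beta\eta),\ \ (\cD v-\beta\eta)|_{t=r_2},\ \
a_1v_t|_{t=r_b}-c_4\eta'\big).
\]
Let $\cL_0$ be obtained from $\cL_1$ by replacing $\beta\eta$ with the constant
$\eta(0)$. The map $\eta\mapsto\beta\eta-\eta(0)$ is compact from $Y_1$ to $X_0$,
so $\cL_1-\cL_0$ is compact. By the Fredholm alternative, it suffices to show that
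$\cL_0$ is bijective and $\cL_1$ is injective.

\emph{$\cL_0$ is bijective.} Consider
$\cL_0(v,\eta)=(F,H,H_1)\in X_{-1}^{\od}\times Z^{\ev}\times Y_0^{\od}$. Since
$\cD v=(v\sin y)_y/\sin y$, the second equation says that $v(r_2,\cdot)$ equals
\[
\phi(y)=\frac1{\sin y}\int_0^y\big(H(s)+\eta(0)\big)\sin s\,ds .
\]
The wall condition $\phi(\theta_0)=0$ determines $\eta(0)$. By
Lemma~\ref{calc}(c), $\phi/y\in Z$, and hence
$\phi'=H+\eta(0)-\phi\cot y\in Z$.

We extend $\phi$ to a function $\Phi\in X_1^{\od}$ that vanishes on $\cK_w$. In
setting III take $\Phi=\phi$. In settings I and II, continue $\phi$ to an odd
$2\theta_0$-periodic $C^{1,\al}$ function, and let $\Phi(t,\cdot)$ be its
mollification by an even kernel at scale $r_2-t$. Then $D\Phi$ is bounded and
$|D^i\Phi|\le C(r_2-t)^{1+\al-i}$ for $i\ge2$, as required. Now
Lemma~\ref{dirichlet}, applied to $v-\frac{t-r_b}{r_2-r_b}\Phi$, determines $v$
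uniquely. The third equation then determines $\eta'\in Y_0^{\od}$, and so $\eta$.

\emph{$\cL_1$ is injective.} Let $\cL_1(v,\eta)=0$, and write
$\langle u,w\rangle=\int_0^{\theta_0}uw\sin y\,dy$. Let $e(y)\cos\varphi$ be a
Dirichlet eigenfunction of $-\Delta_\Sigma$, with eigenvalue $\lambda>0$. Then
$\p_y\cD e=-\lambda e$ and $e(0)=e(\theta_0)=0$, and these functions $e$ are
complete for $\langle\cdot,\cdot\rangle$. Put $z(t)=\langle v,e\rangle$ and
$\nu=\langle\eta',e\rangle$. Integration by parts gives
$\langle u_y,e\rangle=-\langle u,\cD e\rangle$ and
$\langle\cD v-\beta\eta,\cD e\rangle=\lambda z+\beta\nu$. Therefore
\begin{gather*}
(a_1z')'=a_2(\lambda z+\beta\nu),\qquad z(r_b)=0,\qquad (a_1z')(r_b)=c_4\nu,\\
\lambda z(r_2)+\beta(r_2)\nu=0 .
\end{gather*}
Suppose $\nu>0$. Then $a_1z'$ starts positive and increases as long as $z\ge0$. So
$z>0$ on $(r_b,r_2]$, which contradicts the condition at $r_2$. The case $\nu<0$
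is symmetric. Hence $\nu=0$, and $z=0$ by uniqueness for the initial value
problem. By completeness $v=0$, and the second component of $\cL_1$ gives
$\eta=0$.
\end{proof}

\subsection{Estimates for the data}
From now on, setting III is used only when \eqref{exit} holds.

\begin{lemma}\label{datalemma}
For $\bw,\tilde\bw$ in a fixed small ball of $\mathbb X$, we have
$\|\bg(\bw)\|_{\mathbb G}\le C\e$ in each setting, and
$\|\bg(\bw)-\bg(\tilde\bw)\|_{\mathbb G}\le C\e\|\bw-\tilde\bw\|_{\mathbb X}$ in
setting {\rm I}.
\end{lemma}

\begin{proof}
The last three components do not depend on $\bw$ and were estimated in
Section~\ref{sec:label}. The functions $\theta^--y$ and $\Psi^--\Psi_b^-$ are
$O(\e)$ in $C^{3,\al}$ and $C^{2,\al}$ respectively. So Lemma~\ref{calc}(d), with
$\Xi=(R,y)$, bounds $g_0,\dots,g_3$. The bound for $g_4$ in $C^\al$ is immediate.
In setting III, \eqref{exit} says that $P_0(|\cdot|)$ is bounded in the space
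$Y_0$ of $(-\theta_e,\theta_e)$. The map $\theta^-(r_2,\cdot)+v(r_2,\cdot)$ takes
$I$ onto this interval, because $v$ vanishes on $\cK_w$. So Lemma~\ref{calc}(d)
applies again.

For the differences, write
\[
g_0(\bw)-g_0(\tilde\bw)=(R-\tilde R)\int_0^1
\theta^-_r\big(\tilde R+s(R-\tilde R),y\big)\,ds ,
\]
and likewise for $g_1,g_2,g_3$ and, on $y\ge0$, for $g_4$. The derivatives
$\theta_r^-$, $\p_r(\Psi^--\Psi_b^-)$ and $\e P_0'$ are $O(\e)$ in $C^{2,\al}$,
$C^{1,\al}$ and $C^\al$. In setting I the integrals are therefore $O(\e)$ in the
algebras $X_1$, $Y_0$ and $C^\al$, respectively.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
Put $\cN(\bw,\bg)=\bw-\cL^{-1}\cF(\bw,\bg)$. The maps so defined in settings II
and III are restrictions of the one in setting I, since $\cL$ is injective there.
By Lemma~\ref{smooth} and Proposition~\ref{iso}, $\cN$ is $C^1$, with $\cN(0,0)=0$
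and $\p_\bw\cN(0,0)=0$. Hence there is $\delta>0$, independent of $\e$, such that
in each setting
\begin{equation}\label{N}
\|\cN(\bw,\bg)-\cN(\tilde\bw,\tilde\bg)\|
\le\tfrac12\|\bw-\tilde\bw\|+C\|\bg-\tilde\bg\|
\end{equation}
whenever all four arguments have norm at most $\delta$. We take $\delta$ so small
that Lemma~\ref{datalemma} applies.

\emph{Step 1. Boundedness.} For small $\e$, \eqref{N} and Lemma~\ref{datalemma}
show that the map \eqref{T} satisfies $\|\cT\bw\|\le\frac12\|\bw\|+C_*\e$ when
$\|\bw\|\le\delta$, in each setting. If $2C_*\e\le\delta$, then $\cT$ preserves
the closed balls of radii $2C_*\e$ and $\delta$.

\emph{Step 2. Contraction and existence.} In setting I, $\cT$ has Lipschitz
constant $\frac12+C\e\le\frac34$ on the ball of radius $\delta$. So \eqref{eq} has
exactly one solution $\bw$ in that ball, namely $\lim\cT^n0$. By Step 1 the
iterates have norm at most $2C_*\e$ in each setting. By the Arzel\`a--Ascoli
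theorem, so does $\bw$.

Define the flow by \eqref{A}, \eqref{B} and \eqref{state}. As in the proof of
Lemma~\ref{smooth}, $U_1-U_b^+(R)$, $U_2$ and $P-P_b^+(R)$ are $C^1$ functions of
$(\bw,\bg)$ with values in $X_0$. They vanish at the origin, so they are $O(\e)$.
The same bound holds for $S-S_b^+=\sigma$ and, on $y\ge0$, for
$U_3=R\Lambda/(m\mu)$. The map $(t,y)\mapsto(R,\theta)$ differs from the identity
by $O(\e)$ in $X_1$. It takes $Q\cap\{y\ge0\}$ onto the region $\Omega_+$ behind
the front given by $\xi(\theta(r_b,y))=r_b+\eta(y)$, with wall going to wall and
exit to exit. By Lemma~\ref{equiv} we have solved the transonic shock problem.
Lemma~\ref{calc}(d) gives (i) and \eqref{est1} from setting II, and \eqref{est2}
from setting III. Finally $[P]=[P_b]+O(\e)>0$.

\emph{Step 3. Uniqueness.} Let $(\xi,\Psi)$ be any solution satisfying
\eqref{class}. We show that it comes from a small element of $\mathbb X$ in
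setting I.

We first check that it can be reflected. On the axis, the first equation of
\eqref{euler} gives $U_2=0$. The third shows that $U_3^2\cot\theta$ is locally
bounded, so $U_3=0$ there, and then $\p_\theta P=0$. The third condition of
\eqref{rh} gives $\xi'(0)=0$. Differentiate the first two along the front at
$\theta=0$ and use \eqref{up}. This gives
$\p_\theta(\rho U_1)=\p_\theta(\rho U_1^2)=0$ at that point. So along the front
$S$ and $B$ differ from their values on the axis by $o(\theta)$. Both are constant
on streamlines. Near the axis $|U_2|\le C\theta(r_2-r)^{\al-1}$, so by Gronwall's
inequality $\theta$ changes along a streamline only by a bounded factor. Hence
$\p_\theta S=\p_\theta B=0$ on the whole axis, and then $\p_\theta U_1=0$. Thus
$\xi,U_1,U_2,P,S$ keep the regularity \eqref{class} after reflection.

Now define $y$ by \eqref{label}. We claim that $q-1=O(\delta_0+\e)$ in the space
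$X_0$ of the reflected $\Omega_+$. Away from the axis this follows by integrating
$\omega-m\sin\theta\,d\theta$. For $|\theta|\le\theta_0/2$, use the coordinates
$(t,\theta)$ given by $r=t+\frac{r_2-t}{r_2-r_b}(\xi(\theta)-r_b)$. Then \eqref{q}
holds with $(r^2\rho U_1-r\rho U_2\,\p_\theta r)(t,s\theta)$ in place of
$(r^2\rho U_1)(r,s\theta)$, and Lemma~\ref{calc}(c),(d) gives the claim. By
\eqref{dy}, $y-\theta=O(\delta_0+\e)$ in $X_1$.

So $(r,y)$ are coordinates. By Lemma~\ref{equiv} and Lemma~\ref{calc}(d), the
substitution \eqref{R} yields a solution $\bw\in\mathbb X$ of \eqref{eq} with
$\|\bw\|\le C(\delta_0+\e)$. For small $\delta_0$ and $\e_0$ this is at most
$\delta$, so $\bw$ is the solution found in Step 2. After decreasing $\e_0$,
estimates (i) and \eqref{est1} imply \eqref{class}. This proves (iii). \qed

\begin{remark}
It is enough to have the incoming flow, with \eqref{up}, for $r\le r_3$, where
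$r_3>r_b$ is fixed. Extend $f$ to a $C^{2,\al}$ function on $\mathbb R$, and let
$\tilde f(r,y)$ be its mollification at scale $\theta_0^2-y^2$. Let $\zeta(r)$ be
a cutoff supported in $r<r_3$ and equal to one near $[r_1,r_b]$. Replace
$\theta^-$ by $\zeta\theta^-+(1-\zeta)(1+\e\tilde f/\theta_0)\,y$. This function
has the required values on the front and on the wall. It differs from $y$ by
$O(\e)$ in $C^{(-2-\al;\{|y|=\theta_0\})}_{3,\al}$, which is all that the proof of
Lemma~\ref{datalemma} needs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} M. Bae and M. Feldman, Transonic shocks in multidimensional divergent
nozzles, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 777--840.

\bibitem{CCF1} G.-Q. Chen, J. Chen and M. Feldman, Transonic shocks and free
boundary problems for the full Euler equations in infinite nozzles,
\emph{J. Math. Pures Appl.} 88 (2007), 191--218.

\bibitem{CCF2} G.-Q. Chen, J. Chen and M. Feldman, Transonic flows with shocks
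past curved wedges for the full Euler equations, arXiv:1505.04416.

\bibitem{ChF} G.-Q. Chen and M. Feldman, Multidimensional transonic shocks and
free boundary problems for nonlinear equations of mixed type,
\emph{J. Amer. Math. Soc.} 16 (2003), 461--494.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock
Waves}, Interscience, New York, 1948.

\bibitem{FG} B. Fang and X. Gao, On admissible positions of transonic shocks for
steady Euler flows in a 3-D axisymmetric cylindrical nozzle, arXiv:2009.11492.

\bibitem{GH} D. Gilbarg and L. H\"ormander, Intermediate Schauder estimates,
\emph{Arch. Ration. Mech. Anal.} 74 (1980), 297--318.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{LXY10} J. Li, Z. Xin and H. Yin, On transonic shocks in a conic divergent
nozzle with axi-symmetric exit pressures, \emph{J. Differential Equations} 248
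(2010), 423--469.

\bibitem{LXY13} J. Li, Z. Xin and H. Yin, Transonic shocks for the full
compressible Euler system in a general two-dimensional de Laval nozzle,
\emph{Arch. Ration. Mech. Anal.} 207 (2013), 533--581.

\bibitem{M} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{vM} R. von Mises, Bemerkungen zur Hydrodynamik,
\emph{Z. Angew. Math. Mech.} 7 (1927), 425--431.

\bibitem{HP} H. Park, Transonic shocks for three-dimensional axisymmetric flows in
divergent nozzles, arXiv:2304.08100.

\bibitem{YP} Y. Park, 3-D axisymmetric transonic shock solutions of the full Euler
system in divergent nozzles, arXiv:1908.04945.

\bibitem{W} S. Weng, Three dimensional spherical transonic shock in a
hemispherical shell, arXiv:2503.14886.

\bibitem{WXX} S. Weng, C. Xie and Z. Xin, Structural stability of the transonic
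shock problem in a divergent three dimensional axisymmetric perturbed nozzle,
\emph{SIAM J. Math. Anal.} 53 (2021), 279--308. References are to
arXiv:1908.01694.

\bibitem{WX} S. Weng and Z. Xin, Existence and stability of cylindrical transonic
shock solutions under three dimensional perturbations, arXiv:2304.02429.

\bibitem{XY} Z. Xin and H. Yin, Transonic shock in a nozzle I: two-dimensional
case, \emph{Comm. Pure Appl. Math.} 58 (2005), 999--1050.

\bibitem{Z} Z. Zhang, Transonic shocks for three-dimensional axisymmetric Euler
flows with an external force in a perturbed cylinder, arXiv:2404.14652.

\end{thebibliography}

\end{document}
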